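\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}\newcommand{\BG}{\mathbb G}
\newcommand{\BN}{\mathbb N}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\fI}{\mathfrak I}\newcommand{\fL}{\mathfrak L}\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}\newcommand{\fP}{\mathfrak P}\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}\newcommand{\fV}{\mathfrak V}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
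\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\Fo}{{F^\circ}}\newcommand{\Eo}{{E^\circ}}\newcommand{\oFo}{{\ol F^\circ}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Ax--Lindemann and Mordell--Lang on the ordinary locus]{Ax--Lindemann and Mordell--Lang theorems on ordinary Siegel formal moduli schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of Qiu about products of ordinary Siegel formal moduli schemes: the $p$-adic Ax--Lindemann conjecture, and the $p$-adic joint Andr\'e--Oort and Andr\'e--Pink conjecture. The second is proved for a much larger set than CM points and Hecke orbits, namely for all points whose Serre--Tate parameters lie in a given $\BZ_p$-module of finite rank. We describe the points of this set which lie on a given formal subscheme. We also show that a point of the set which is $p$-adically close to the subscheme is close to one of these, with a polynomial bound.
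\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unlikely intersections in the ordinary locus}

According to the Andr\'e--Oort and Andr\'e--Pink conjectures, a subvariety of a Shimura variety is weakly special once it contains a Zariski dense set of CM points, or of points from one Hecke orbit. These are the counterparts of the Manin--Mumford and Mordell--Lang theorems for abelian varieties. The functional transcendence result which underlies the work on both is the Ax--Lindemann theorem \cite{PT,KUY}.

At an ordinary point in characteristic $p$, the completion of a Siegel moduli scheme is a formal torus, and Moonen \cite{Moo} characterized special subvarieties by their linearity in this torus. Starting from this, Qiu \cite{Qiu} proposed two conjectures about arbitrary formal subschemes of the ordinary locus. One is an Ax--Lindemann statement. The other combines Andr\'e--Oort and Andr\'e--Pink, and only asks the points to be $p$-adically close to the subscheme. Qiu proved special cases of each. In this paper we prove both conjectures, the second in a stronger form.

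\subsection{Linearity}

Let $k=\ol\BF_p$ and $W=W(k)$, and let $F$ be a finite extension of $W[1/p]$. We normalize $|p|=1/p$, and a superscript $\circ$ denotes a valuation ring. Let $\fS$ be a finite product of ordinary Siegel formal moduli schemes, of any genera and of levels $\geq3$ prime to $p$, base changed to $W$. Let $n$ be its relative dimension. A formal subscheme of $\fS_\Fo$ is a closed formal subscheme of $\fU_\Fo$ for some open $\fU\subset\fS$.

Let $\pi:\fI\to\fS$ be the Igusa tower. There is a formal torus $\fM\simeq\wh\BG_m^n$, whose group law we write additively, such that each $y\in\fI(k)$ gives an isomorphism $h\mapsto[y,h]$ from $\fM$ to the completion of $\fS$ at $\pi(y)$; see \S\ref{ST}. For a formal subtorus $T\subset\fM$ and $h\in\fM(\oFo)$, the \emph{translated subtorus} $[y,h+T]$ is the schematic image of $t\mapsto[y,h+t]$ in the completion of $\fS_\Fo$ at $\pi(y)$. A formal subscheme $\fV$ is \emph{weakly linear} if its completion $\fV_x$ is a finite union of translated subtori for all $x\in\fV(k)$.\footnote{Unlike \cite{Qiu}, we allow $T=0$. This makes no difference in Theorem \ref{AL}. It is needed in Conjecture \ref{conjJ} when $Z$ has isolated points, as one sees by taking for $\fV$ a single point. When $Z$ has none, the pieces with $T=0$ may be discarded.}

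\begin{conj}[{\cite[Conjecture 1.2.1]{Qiu}}]\label{conjAL}
Let $\fU\subset\fS$ be open and let $y\in\fI(k)$ lie over $\fU$. The schematic image $\fV$ of a translated subtorus $[y,h+T_0]$ in $\fU_\Fo$ is weakly linear.
\end{conj}

This is proved in \cite[Theorem 1.2.2]{Qiu} under three hypotheses: the translate contains a torsion point, $\fV_k$ is unibranch, and $\fV_k$ has no embedded points. Our first result removes all three.

\begin{thm}\label{AL}
Conjecture \ref{conjAL} is true. More precisely, there is a subtorus $T\supset T_0$ such that for every $x\in\fV(k)$, the completion $\fV_x$ is the union of the $[y',h+T]$ for finitely many $y'\in\fI(k)$ above $x$.
\end{thm}

The point $h$ is the same at every $x$, so the variant of the conjecture for torsion translates in \cite[\S4.2]{Qiu} follows too.

In characteristic $p$, the study of linear subvarieties goes back to Chai \cite{Ch1}. Their relation with $p$-adic monodromy has been developed by van Hoften \cite{vH}, Jiang \cite{Ji} and Grammatica \cite{Gra}. As far as we know, nothing beyond \cite{Qiu} was known about Conjecture \ref{conjAL}, or about Conjecture \ref{conjJ} below.

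\subsection{Almost intersections}

For $P\in\fS(\oFo)$ reducing into $\fV_k$, let $d(P,\fV)$ be the maximum of $|f(P)|$ over the local equations $f$ of $\fV$. For other $P$ put $d(P,\fV)=1$. Let $\fV_\ep=\{P:d(P,\fV)\leq\ep\}$. The distance between two points with the same reduction is the largest absolute value of a difference of their local coordinates.

\begin{conj}[{\cite[Conjecture 1.3.1]{Qiu}}]\label{conjJ}
Suppose that $\fS$ has two factors. Let $O$ be a Hecke orbit in the first and $CM$ the set of CM points in the second. Let $\fV$ be a formal subscheme of $\fS_\Fo$. If a closed subscheme $Z\subset\fV_k$ lies in the reduced Zariski closure of the reduction of $\fV_\ep\cap(O\times CM)$ for each $\ep>0$, then $Z$ lies in a union of weakly linear closed formal subschemes of $\fV$.
\end{conj}

The main theorem of \cite{Qiu} in this direction is Theorem 1.3.2 there. It treats Hecke--Frobenius orbits, in which the only $p$-power isogenies are powers of Frobenius and their inverses, and its conclusions are local. For points of bounded degree over $F$, it covers $Z_x$ by translated subtori of $\fV_x$. Without a bound on the degree, it assumes that $Z$ is a component of $\fV_k$, and finds some nontrivial translated subtorus in $\fV_x$ for general $x$.

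We work with a larger set of points. For $P\in\fS(\oFo)$, let $\Lambda(P)\subset\ol F$ be the $\BQ_p$-span of the logarithms of the Serre--Tate parameters of $P$. For a finite dimensional $\BQ_p$-subspace $\Lambda\subset\ol F$, put
$$\Sigma_\Lambda=\{P\in\fS(\oFo):\Lambda(P)\subset\Lambda\}.$$
This set is a union of isogeny classes and contains all CM points. It plays the role of a division group of finite rank.

\begin{thm}\label{main}
Let $\fV$ be a formal subscheme of $\fS_\Fo$, and let $\Lambda\subset\ol F$ be a finite dimensional $\BQ_p$-subspace.

(1) There is a weakly linear closed formal subscheme $\fL\subset\fV$ such that for all sufficiently small $\ep\geq0$, the reduction of $\fV_\ep\cap\Sigma_\Lambda$ is exactly $\fL(k)$.

(2) There is an integer $N\geq1$ with the following property. For each $0<\delta\leq1/p$ there is a weakly linear closed formal subscheme $\fL^{(\delta)}\subset\fV$ such that every $P\in\Sigma_\Lambda$ with $d(P,\fV)\leq\delta^N$ is within distance $\delta$ of a point of $\fL^{(\delta)}(\oFo)\cap\Sigma_\Lambda$.
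\end{thm}

\begin{cor}\label{corJ}
Conjecture \ref{conjJ} is true. It remains true for any number of factors, with $O\times CM$ replaced by the set of points each of whose components is CM, or lies in one of finitely many given isogeny classes, or is isogenous to a point whose degree over $\BQ_p$ is below a given bound.
\end{cor}

Both parts of Theorem \ref{main} come from a description of the intersection itself. Call an integral closed subscheme $Y\subset\fI_k$ a \emph{leaf} if there is a subtorus $T_Y\subset\fM$ such that the completion $Y_y\subset\fM_k$ equals $T_{Y,k}$ for every $y\in Y(k)$. Given an open $\fU\subset\fS$ and $b\in\fM(\oFo)$, put
$$L(Y,b)=\{[y,b+t]: y\in Y(k)\text{ over }\fU,\ t\in T_Y(\oFo)\}.$$
Let $\fM_\Lambda\subset\fM(\oFo)$ be the group of points whose coordinates have logarithms in $\Lambda$.

\begin{thm}\label{structure}
Let $\fV$ be closed in $\fU_\Fo$, and let $\Lambda$ be as above. There are leaves $Y_1,\dots,Y_r$, a finitely generated $\BZ_p$-submodule $K\subset\fM_\Lambda$ and a constant $c\geq1$ with the following property. Every $P\in\Sigma_\Lambda\cap\fU(\oFo)$ lies in a set $L(Y_i,b)$, with $b\in K$, such that
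$$d(Q,\fV)\leq c\, d(P,\fV)\qquad\text{for all }Q\in L(Y_i,b).$$
In particular, with the compact sets $C_i=\{b\in K:L(Y_i,b)\subset\fV(\oFo)\}$, we have
$$\fV(\oFo)\cap\Sigma_\Lambda=\bigcup_{i=1}^r\ \bigcup_{b\in C_i}L(Y_i,b)\cap\Sigma_\Lambda.$$
\end{thm}

For $\Lambda=0$ the group $K$ is finite, and one recovers the Tate--Voloch theorem for ordinary CM points of Habegger \cite{Hab} and Qiu \cite{Qiu2}. In general the $C_i$ cannot be taken finite, and $\fL^{(\delta)}$ must depend on $\delta$; see Remark \ref{sharp}.

For algebraic subvarieties, weak linearity can be upgraded by means of the complex Ax--Lindemann theorem. Let $S$ be the product of Siegel moduli schemes over $W$ from which $\fS$ arises, and fix an embedding $\ol F\subset\BC$.

\begin{cor}\label{alg}
Let $V\subset S_F$ be a geometrically irreducible closed subvariety, and let $\fV\subset\fS_\Fo$ be defined by its closure in $S_\Fo$. Assume that an irreducible component of $\fV_k$ lies in the Zariski closure of the reduction of $\fV_\ep\cap\Sigma_\Lambda$ for all $\ep>0$. Then $V_\BC$ is weakly special.
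\end{cor}

We do not address the question of whether every weakly linear formal subscheme is algebraic.

\subsection{Structure and strategy}

We take three tools from \cite{Qiu}: the action of $\fM$ on the Igusa tower, de Jong's theorem \cite{dJ} on Frobenius stable subschemes of a formal torus, and a Galois argument of Boxall \cite{Box}, which Serban \cite{Ser} adapted to formal groups. Witt coordinates, in the spirit of Buium's $p$-jets \cite{Bui}, take the place of perfectoid spaces.

Section \ref{secIg} recalls the Igusa tower. Section \ref{secTori} contains the local results. The important one is Proposition \ref{rigid}: the closure of an infinite orbit of a group acting semisimply on a formal torus contains a nontrivial translated subtorus.

In Section \ref{secLeaves} we prove Theorem \ref{AL}. Frobenius shows that a maximal translate $[y,h+T]$ in $\fV$ comes from a leaf. The monodromy group of this leaf moves $h$ while keeping the translate in $\fV$. It acts semisimply by a theorem of D'Addezio \cite{DA}, so maximality forces the orbit of $h$ modulo $T$ to be finite. The translate then descends from the Igusa tower.

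In Section \ref{secLimits} we prove the remaining results. We follow points of $\Sigma_\Lambda$ along an ultrafilter, as Scanlon \cite{Sca} did for torsion points. For points of bounded degree we use the compactness of finitely generated $\BZ_p$-modules, as in \cite[\S5.1]{Zie}. For points of large degree, Galois conjugation shows that the equations of $\fV$ have small Taylor coefficients in certain directions. The difficulty is to turn this into smallness on a whole translated subtorus, up to the boundary of the residue disc. We do this by applying Greenberg approximation on a frame bundle, which unlike the Igusa tower is noetherian. Two lemmas on restricted power series are proved in the appendix.

\section{Igusa schemes}\label{secIg}

Throughout, $E$ denotes a finite extension of $F$, with uniformizer $\varpi$.

For a formal torus $\fN$ we write $W[[\fN]]$ for its ring of functions, and $X_*(\fN)$, $X^*(\fN)$ for its $\BZ_p$-modules of cocharacters and characters. Subtori, over $W$ or over $k$, correspond to direct summands of $X_*(\fN)$. A vector $v\in X_*(\fN)$ gives the invariant derivation $\theta_v$ with $\theta_v\chi=\langle\chi,v\rangle\chi$ for all characters $\chi$. We extend this notation linearly in $v$ to larger coefficient rings. The logarithm of a point $h$ is the vector defined by $\langle\chi,\log h\rangle=\log\chi(h)$.

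\subsection{Serre--Tate coordinates}\label{ST}

Let $g_i$ be the genera of the factors of $\fS$. Let $G=\prod_i\GL_{g_i}(\BZ_p)$, with principal congruence subgroups $G_l$. The Igusa tower $\pi:\fI\to\fS$ classifies trivializations of the \'etale parts of the universal $p$-divisible groups. It is a limit of finite \'etale $G/G_l$-torsors. (For one factor, it is the part of the scheme $\fI_0$ of \cite[\S2.2]{Qiu} where the similitude factor is $1$.)

Let $\fM$ be the product of the formal tori of symmetric bilinear maps $\BZ_p^{g_i}\times\BZ_p^{g_i}\to\wh\BG_m$, and let $X=X_*(\fM)$. The group $G$ acts on $X$ through an algebraic representation. By \cite[Theorem 2.1]{Kat}, each $y\in\fI(k)$ gives isomorphisms $\fM\simeq\fI_y\simeq\fS_{\pi(y)}$. Thus $\fI(\oFo)=\fI(k)\times\fM(\oFo)$, with $G$ acting diagonally, and $[y,h]=\pi(y,h)$. In particular
\begin{equation}\label{equiv}
[\gamma y,\gamma h]=[y,h]\qquad(\gamma\in G),
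\end{equation}
and $[y,h]\in\Sigma_\Lambda$ if and only if $h\in\fM_\Lambda$.

\begin{lem}\label{isog}
(1) The space $\Lambda(P)$ depends only on the isogeny classes of the components of $P$. A CM component contributes zero to it.

(2) The points of degree at most $e$ over $\BQ_p$ lie in $\Sigma_\Lambda$ for one finite dimensional $\Lambda$.
\end{lem}

\begin{proof}
(1) An isogeny over $\ol F$ extends to an isogeny $u:A\to A'$ of abelian schemes over some $\Eo$. The Serre--Tate pairings satisfy $q_{A'}(u\alpha,\beta)=q_A(\alpha,u^t\beta)$ by \cite[Theorem 2.1]{Kat}, and $u,u^t$ are isomorphisms on rational Tate modules. This gives the first assertion. The parameters of a CM point are roots of unity \cite{dJN}.

(2) All these points are rational over one finite extension $F_0$ of $\BQ_p$, so they lie in finitely many residue discs. On each disc the group law is canonical, hence descends to $F_0^\circ$. The $F_0^\circ$-points of a commutative formal Lie group form a finitely generated $\BZ_p$-module.
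\end{proof}

By this lemma, Corollary \ref{corJ} follows from Theorem \ref{main} (1).

\subsection{Frobenius and toric action}

Let $\fU\subset\fS$ be affine open, and put $A=\cO(\pi^{-1}\fU)$ and $A_E=A\otimes_W\Eo$. For $y\in\fI(k)$ over $\fU$, a function $f\in A$ has an expansion $f_y\in W[[\fM]]$, and we write $f(y,h)=f_y(h)$. As $A/p$ is a union of finite \'etale covers of a smooth $k$-algebra, $f$ is divisible by $p$ if all the $f_y$ are. We use two standard facts.

First, division by the canonical subgroup gives a lift $\phi$ to $\cO(\fU)$ of the absolute Frobenius. It is semilinear for the Frobenius $\sigma$ of $W$, and it extends uniquely to $A$. By \cite[Lemma 4.1.2]{Kat} we have $(\phi f)_y=\phi(f_y)$, where $\phi$ acts on $W[[\fM]]$ by $\sigma$ on $W$ and by $\chi\mapsto\chi^p$ on characters.

Second, the Kodaira--Spencer isomorphism identifies the tangent bundle of $\fI$ with $X\otimes\cO_\fI$, equivariantly for $G$. By \cite[Theorem 3.7.1]{Kat}, the derivation $\theta_v$ of $A$ attached to $v\in X$ satisfies $(\theta_vf)_y=\theta_v(f_y)$.

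The toric action of \cite[\S2.4]{Qiu} can be read off from the second fact. Let $v_1,\dots,v_n$ be a basis of $X$, with dual characters $q_1,\dots,q_n$. For $a\in\BN^n$ put $\Delta_a=\prod_i\binom{\theta_{v_i}}{a_i}$. On $W[[\fM]]$ this is $q^a$ times the Hasse derivative $\partial^a/a!$. So $\Delta_a$ preserves $W[[\fM]]$, and hence $A$. For $h\in\fM(\Eo)$ and $f\in A_E$, Taylor's formula shows that
$$\tau_hf=\sum_a(q(h)-1)^a\Delta_af\in A_E\qquad\text{satisfies}\qquad(\tau_hf)(y,t)=f(y,h+t).$$
Note that $\tau_h$ is a ring automorphism of $A_E$ which is the identity modulo $\varpi$.

We will also use that any two points of an open subset of $\fS$ lie in a common affine open of that subset, because $\fS_k$ is quasi-projective.

\subsection{Subvarieties and monodromy}

Let $Y\subset\fI_k$ be an integral closed subscheme, with stabilizer $H\subset G$. Then $Z=\pi(Y)$ is a closed subvariety of the same dimension, and $k(Y)/k(Z)$ is Galois with group $H$.

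\begin{lem}\label{branch}
For $y\in Y(k)$, the ring $\cO_{Y,y}$ is noetherian and the completion $Y_y$ is reduced. Each branch (irreducible component) of $Y_y$ has dimension $\dim Y$ and is Zariski dense in $Y$.
\end{lem}

\begin{proof}
Let $x=\pi(y)$. The ring $R=\cO_{\pi^{-1}Z,y}$ has the same henselization as $\cO_{Z,x}$. So it is reduced and noetherian, with completion $\wh\cO_{Z,x}$. The latter is reduced and equidimensional by excellence. Since $\pi$ is integral over $k$, we have $\cO_{Y,y}=R/\fq$ for a minimal prime $\fq$, and so $R_\fq=k(Y)$. By flatness $\wh\cO_{Y,y}$ embeds in its localization $\wh\cO_{Y,y}\otimes_{R}R_\fq$, which is also a localization of $\wh\cO_{Z,x}$. Hence $\wh\cO_{Y,y}$ is reduced, and its minimal primes are minimal primes of $\wh\cO_{Z,x}$ lying over $\fq$.
\end{proof}

\begin{prop}\label{ss}
The group $H$ acts semisimply on $X\otimes\BQ$.
\end{prop}

\begin{proof}
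D'Addezio \cite[Theorem 1.1.2]{DA} proved that for an abelian scheme $f$ with constant slopes over a smooth variety over a finite field of characteristic $p$, the lisse sheaf $R^1f_*\BQ_p$ is semisimple. Apply this to the product of the universal abelian schemes, over a model of the smooth locus of $Z$. The geometric fundamental group is normal in the arithmetic one, so it also acts semisimply. Its image in $G$ is $H$. Thus the Zariski closure of $H$ in $\prod_i\GL_{g_i,\BQ_p}$ is reductive, and all its algebraic representations are semisimple.
\end{proof}

\section{Formal tori}\label{secTori}

In this section $\fN$ is any formal torus over $W$.

\subsection{Jets}

Let $\Omega$ be a complete algebraically closed valued extension of $W[1/p]$. For $\Xi\subset X_*(\fN)\otimes\Omega$, let $T(\Xi)$ be the smallest subtorus $T$ with $\Xi\subset X_*(T)\otimes\Omega$. Its character module is $X^*(\fN)/\Xi^\perp$.

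\begin{lem}\label{jets}
Let $f\in\Omega^\circ[[\fN]]$ and $h\in\fN(\Omega^\circ)$.

(1) If $\theta_{v_1}\cdots\theta_{v_m}f(h)=0$ for all $m\geq0$ and all $v_i\in\Xi$, then $f$ vanishes on $h+T(\Xi)$.

(2) For a subtorus $T$, a vector $v\in X_*(T)$ and $m\geq0$, we have
$$|\theta_vf(h)|\leq\max\Big\{p^{-m},\ p^{m\dim T}\max_{\zeta\in T[p^m]}|f(h+\zeta)|\Big\}.$$
\end{lem}

\begin{proof}
For any subtorus $T$, Mahler's theorem gives a measure $\mu$ of norm $\leq1$ on $X^*(T)$ with $f(h+t)=\int\chi(t)\,d\mu(\chi)$ for $t\in T$. For $v_i\in X_*(T)\otimes\Omega$ we then have
$$\theta_{v_1}\cdots\theta_{v_m}f(h)=\int\langle\chi,v_1\rangle\cdots\langle\chi,v_m\rangle\,d\mu(\chi).$$

(1) Take $T=T(\Xi)$. The functions $\langle\cdot,v\rangle$ for $v\in\Xi$ separate the points of $X^*(T)$. By Kaplansky's Stone--Weierstrass theorem \cite{Kap}, a unital $\Omega$-algebra of continuous functions on a compact space is dense if it separates points. So $\mu=0$.

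(2) Modulo $p^m$, the function $\langle\cdot,v\rangle$ agrees with a $\BZ_p$-valued function on $X^*(T)/p^m$. By Fourier inversion the latter is $\chi\mapsto\sum_{\zeta\in T[p^m]}c_\zeta\chi(\zeta)$ with $|c_\zeta|\leq p^{m\dim T}$. Integrate against $\mu$.
\end{proof}

\subsection{Frobenius}

The next lemma is a form of de Jong's theorem \cite{dJ}. We include a proof of the version that we need.

\begin{lem}\label{dJ}
A prime ideal $\fP\subset W[[\fN]]$ with $p\notin\fP$ and $\phi(\fP)\subset\fP$ is the ideal of a subtorus.
\end{lem}

\begin{proof}
The characters $\chi$ with $\chi-1\in\fP$ form a $\BZ_p$-submodule. It is saturated. Indeed, if $\chi^p-1\in\fP$ and $\chi-1\notin\fP$, then $1+\chi+\dots+\chi^{p-1}\in\fP$, and applying $\phi$ gives $p\in\fP$. Passing to the corresponding subtorus, we may assume that this submodule is trivial. We must show that $\fP=0$.

The domain $R=W[[\fN]]/\fP$ is finite over a subring $W[[s_1,\dots,s_e]]$. Extend the Gauss norm with $|s_i|=1/p$ to $\Frac R$, and let $\Omega$ be a completed algebraic closure. We obtain a point $h\in\fN(\Omega^\circ)$ such that $f(h)=0$ exactly when $f\in\fP$. For $\chi\neq1$, the value $\chi(h)$ is not a root of unity. So $v=\log h$ satisfies $T(\{v\})=\fN$. By Lemma \ref{jets} (1), it suffices to show that $\theta_v^mf(0)=0$ for all $f\in\fP$ and $m\geq0$.

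Suppose not, and take a counterexample $(f,m)$ with $m$ minimal. Let $f_j$ be obtained by applying $\sigma^j$ to the coefficients of $f$, so that $(\phi^jf)(t)=f_j(p^jt)$. For large $j$,
$$0=(\phi^jf)(h)=f_j(\exp(p^jv))=\sum_{l\geq0}\frac{p^{jl}}{l!}\,\theta_v^lf_j(0).$$
The $l$-th term is $\theta_v^l(\phi^jf)(0)/l!$, which vanishes for $l<m$. Also $|\theta_v^lf_j(0)/l!|\leq(p|v|)^l$. Dividing by $p^{jm}$, we see that $\theta_v^mf_j(0)\to0$ as $j\to\infty$. But this quantity is a fixed linear combination of finitely many coefficients of $f_j$, and $\sigma^{i!}$ tends to the identity pointwise on $W$. Hence $\theta_v^mf(0)=0$, a contradiction.
\end{proof}

\subsection{Rigidity}

The following proposition is related to Chai's rigidity theorem \cite{Ch2} in characteristic $p$, and to the linearity criteria of Esnault and Kerz \cite{EK} in characteristic $0$. We need to allow fixed vectors and arbitrary eigenvalues. The proof rescales a fast vector field, as in Brody's lemma in complex analysis.

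\begin{prop}\label{rigid}
Let $H\subset\Aut(\fN)$ be a closed subgroup acting semisimply on $X_*(\fN)\otimes\BQ$. Let $b\in\fN(\Eo)$ have infinite $H$-orbit. Then there is a subtorus $T\neq0$ such that every $f\in\Eo[[\fN]]$ vanishing on $Hb$ vanishes on $b+T$.
\end{prop}

\begin{proof}
The group $H$ is a compact $p$-adic Lie group. Its Lie algebra $\fh$ acts semisimply, as it has the same invariant subspaces as a small open normal subgroup. We may replace $H$ by an open subgroup. So by noetherianness we may assume that the ideal $I\subset\Eo[[\fN]]$ of $Hb$ does not grow when $H$ is shrunk further. Then $I$ is prime. Indeed, a minimal prime over $I$ which vanishes at $b$ has an open stabilizer $H'$, so it vanishes on $H'b$ and equals $I$.

Let $R=\Eo[[\fN]]/I$, and let $\cB\subset\fN(\oFo)$ be the zero set of $I$. It is infinite and $H$-stable. So $\dim R=e+1$ with $e\geq1$. Assume that $\cB$ contains no $b+T$ with $T\neq0$. We derive a contradiction in three steps.

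First, fix a basis of $X_*(\fN)$ and let $u=(u_i)$ be a variable vector. For $f\in I$ and $m\geq1$, regard $\theta_u^mf$ as a form of degree $m$ in $R[u]$. By Lemma \ref{jets} (1), these forms have no common nonzero root at the point $b$. Since projective space is proper, they have none at the generic point of $\Spec R$. Hence there are $0\neq\rho\in R$ and $l\geq1$ such that
\begin{equation}\label{null}
\rho\, u_i^l\in\big(\theta_u^mf: f\in I,\ m\geq1\big)\subset R[u]\qquad\text{for all }i.
\end{equation}

Second, we show that $\rho\log\chi$ is bounded on $\cB$ for every character $\chi$. Let $\xi\in\fh\cap p^2\End X_*(\fN)$ be so small that $\exp(s\xi)\in H$ for $s\in\BZ_p$. Differentiating this flow at $s=0$ gives the vector field
$$D=\sum_iv_i\theta_i,\qquad v(z)=\xi\log z,$$
on the rigid generic fiber of $\fN$. Here the $\theta_i$ correspond to the chosen basis. Since $\cB$ is $H$-stable, $D^mf$ vanishes on $\cB$ for $f\in I$. We have $Dv=\xi v$. By induction on $m$, it follows that
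$$D^mf=(\theta_u^mf+Q_{f,m})|_{u=v},$$
where $Q_{f,m}\in\Eo[[\fN]][u]$ has degree less than $m$. Let $z\in\cB$ satisfy $|v(z)|\geq1$, and write $v(z)=\lambda u$ with $|u|=1$. Dividing the last identity by $\lambda^m$ gives $|\theta_u^mf(z)|\leq|\lambda|^{-1}$ for all $f\in I$ and $m\geq1$. By \eqref{null}, $|\rho(z)|\leq|\lambda|^{-1}$. Thus $|\rho\, v|\leq1$ on all of $\cB$.

This proves the boundedness for characters of the form $\chi\circ\xi$. A character killed by $\fh$ is fixed by an open subgroup of $H$, so it is constant on $\cB$. By semisimplicity, characters of these two kinds span $X^*(\fN)\otimes\BQ$. This completes the second step.

Third, each component of $\Spec R/\varpi$ has dimension $e\geq1$. So the characters which are trivial on a given reduced component form a proper saturated submodule. Choose $\chi$ outside these finitely many submodules. Then $\varpi$ and $s_1=\chi-1$ extend to a system of parameters, and $R$ is finite over a subring $R_0=\Eo[[s_1,\dots,s_e]]$. Replacing $\rho$ by a nonzero multiple, we may assume $\rho\in R_0$. The set $\cB$ maps onto the $\ol F$-points of the open unit polydisc with coordinates $s_i$. So $\rho\log(1+s_1)$ is bounded there. Specialize $s_2,\dots,s_e$ in $\varpi\Eo$ so that $\rho$ remains a nonzero series in $s_1$. By Weierstrass preparation, $|\rho|$ is bounded away from zero for $|s_1|$ close to $1$. But $\log(1+s_1)$ is unbounded there. This is the contradiction.
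\end{proof}

\subsection{Boxall's trick}

\begin{lem}\label{boxall}
Assume that $F$ contains the $2p$-th roots of unity. Let $h$ have order $p^s$ in $\fN(\oFo)/\fN(\Fo)$, with $s\geq1$. Then there is a one dimensional subtorus $T$ such that all points of $h+T[p^s]$ are conjugate to $h$ over $F$.
\end{lem}

\begin{proof}
Choose $g\in\Gal(\ol F/F)$ moving $p^{s-1}h$. Then $\zeta=gh-h$ has order exactly $p^s$, so it generates $T[p^s]$ for a one dimensional subtorus $T$. On torsion points $g$ acts by some $\kappa\in1+2p\BZ_p$. So $g^ah=h+(1+\kappa+\dots+\kappa^{a-1})\zeta$. The map $a\mapsto1+\kappa+\dots+\kappa^{a-1}$ is a $p$-adic isometry, and so takes every value modulo $p^s$.
\end{proof}

\section{Leaves and linearity}\label{secLeaves}

\subsection{Leaves}

A $p$-torsion free ring $R$ with a Frobenius lift has a canonical ring homomorphism
$$R\to W(R/p),\qquad f\mapsto(w_0f,w_1f,\dots),$$
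with $w_0f=\bar f$. It is functorial and compatible with the Frobenii. Since $p=VF$ on $W(R/p)$,
\begin{equation}\label{witt}
w_i(p^mf)=0\quad(i<m),\qquad w_m(p^mf)=\bar f^{\,p^m}.
\end{equation}
If $R/p$ is reduced, it follows that $f\in p^mR$ if and only if $w_if=0$ for all $i<m$.

Fix an affine open $\fU$, with ring $A$ as before. For an integral closed $Y\subset\fI_k$ meeting $\pi^{-1}\fU$, put
$$J_Y=\{f\in A:w_if\text{ vanishes on }Y\text{ for all }i\}.$$
For $y\in\fI(k)$ and a subtorus $T$, let $\ol{Ty}$ be the Zariski closure in $\fI_k$ of $T_k\subset\fM_k\simeq\fI_{k,y}$. It is integral. If $y$ lies over $\fU$, the map $A\to W[[T]]$, $f\mapsto f_y|_T$, commutes with $\phi$. Hence
\begin{equation}\label{div}
f_y|_T\equiv0\bmod p^m\iff w_if\text{ vanishes on }\ol{Ty}\text{ for all }i<m.
\end{equation}
In particular $J_{\ol{Ty}}=\{f:f_y|_T=0\}$.

Let $Y$ be a leaf. By Lemma \ref{branch}, $Y=\ol{T_Yy}$ for every $y\in Y(k)$. So by \eqref{div}, for $f\in A$ the Gauss norm
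\begin{equation}\label{norm}
\|f\|_Y:=\big\|f_y|_{T_Y}\big\|=\sup_{t\in T_Y(\oFo)}|f(y,t)|
\end{equation}
is independent of the choice of $y\in Y(k)$ over $\fU$. The same holds for $f\in A_E$. To see this, write $f=\sum_i\varpi^if_i$ with $f_i\in A$ and $0\leq i<[E:W[1/p]]$; then the norm is $\max_i|\varpi|^i\|f_i\|_Y$.

\begin{lem}\label{indep}
Let $\fU$ be any open, let $\fV\subset\fU_\Fo$ be closed, and let $Y$ be a leaf. For $b\in\fM(\oFo)$, the number
$$D_Y(b)=\sup_{t\in T_Y(\oFo)}d([y,b+t],\fV)$$
is independent of $y\in Y(k)$ over $\fU$. In particular, if $\fV$ contains $[y,b+T_Y]$ for one such $y$, then it does for all.
\end{lem}

\begin{proof}
To compare two points $y$ we may assume that $\fU$ is affine. If $f_1,\dots,f_l$ define $\fV$, then $D_Y(b)=\max_i\|\tau_bf_i\|_Y$.
\end{proof}

\begin{prop}\label{hull}
Let $\fU$ be affine, and let $Y_0\subset\fI_k$ be an integral closed subscheme meeting $\pi^{-1}\fU$. There is a leaf $Y\supset Y_0$ with $J_Y=J_{Y_0}$.
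\end{prop}

\begin{proof}
Let $Y\supset Y_0$ be an integral closed subscheme of maximal dimension with $J_Y=J_{Y_0}$. Take $y\in Y(k)$ over $\fU$ and a branch $\Spf R$ of $Y_y$. The ring $W(R)$ is a domain of characteristic $0$. By Lemma \ref{dJ}, the kernel of
$$W[[\fM]]\to W(k[[\fM]])\to W(R)$$
is the ideal of a subtorus $T$. Looking at $w_0$, we see that $T_k\supset\Spf R$. Since the branch is dense in $Y$, we get $\ol{Ty}\supset Y$ and $J_Y=\{f:f_y|_T=0\}=J_{\ol{Ty}}$. By maximality $Y=\ol{Ty}$. Hence $T_k\subset Y_y$, so $T_k=\Spf R$ and $\dim Y=\dim T=:d$.

Let $y'\in Y(k)$ be arbitrary. Work over an affine open containing $\pi(y)$ and $\pi(y')$, and choose the basis of $X$ so that $v_1,\dots,v_d$ span $X_*(T)$. The operators $\Delta_a$ with $a\in\BN^d\times\{0\}$ preserve the ideal of $T_k$. So they preserve the ideal of $Y=\ol{Ty}$. By the Leibniz rule, the ideal of $Y_{y'}$ in $k[[\fM]]$ is stable under all Hasse derivatives in $q_1,\dots,q_d$. By Taylor's formula it is then generated by series in the remaining variables. Thus $Y_{y'}$ is the product of $T_k$ with another formal scheme. It is reduced of dimension $d$ by Lemma \ref{branch}, so $Y_{y'}=T_k$.
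\end{proof}

\subsection{Lifting a leaf}

Let $Y$ be a leaf, with torus $T$ of dimension $d$, stabilizer $H$ and image $Z$. The group $H$ preserves $T$. The next lemma is a version on the Igusa tower of Chai's canonical lifting \cite[(5.5)]{Ch1}.

\begin{lem}\label{lift}
Let $\fU$ be an affine open meeting $Z$. The ring $B=A/J_Y$ is $p$-adically complete and $p$-torsion free, and $B/p$ is the ring $\ol B=\cO(Y\cap\pi^{-1}\fU)$.
\end{lem}

\begin{proof}
Expansion at a point $y\in Y(k)$ gives embeddings $B\subset W[[T]]$ and $\ol B\subset k[[T]]$. So $J_Y$ is closed, and $B$ is complete and torsion free.

We claim that $\ol B\cap k[[T]]^p=\ol B^p$. The local rings of $Y$ at closed points are regular, so $\ol B$ is normal. The derivations $\theta_{v_1},\dots,\theta_{v_d}$ along $T$ preserve $\ol B$. They are linearly independent over $k(Y)$, because $\ol B$ contains a system of coordinates of $k[[T]]$. As $k(Y)$ is separable algebraic over $k(Z)$, they form a basis of the derivations of $k(Y)$. An element of $\ol B\cap k[[T]]^p$ is killed by all of them. So it is a $p$-th power in $k(Y)$, and by normality in $\ol B$. This proves the claim.

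Suppose that $f\in A$ satisfies $f_y|_T=p^mu$. By \eqref{witt}, $\bar u^{p^m}=w_mf|_Y$ lies in $\ol B$. By the claim $\bar u\in\ol B$. If $f'\in A$ lifts $\bar u$, then $(f-p^mf')_y|_T$ is divisible by $p^{m+1}$. Now let $\bar f$ vanish on $Y$. Starting with $m=1$ and iterating, we find $f\in J_Y+pA$. The converse is clear.
\end{proof}

\begin{prop}\label{descent}
Let $h\in\fM(\oFo)$, and assume that its image in $\fM/T$ has finite $H$-orbit. Let $\fU\subset\fS$ be open, and let $y\in Y(k)$ lie over $\fU$. Let $\fL$ be the schematic image of $[y,h+T]$ in $\fU_\Fo$. Then for every $x\in\fU(k)$, the completion $\fL_x$ is the union of the $[y',h+T]$ for $y'\in Y(k)$ above $x$, and only finitely many of these are distinct.
\end{prop}

\begin{proof}
By Proposition \ref{ss}, there is an $H$-stable subtorus $T'$ such that $T'\to\fM/T$ is an isogeny. We may move $h$ inside $h+T$ so that $h\in T'(\Eo)$ for some $E$. Then $h$ has finite orbit, so it is fixed by an open subgroup $H'\subset H$.

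Assume first that $\fU$ is affine. Put $B_E=B\otimes_W\Eo$ and $C=(B_E)^{H'}$. The group $H'$ acts freely on $Y(k)$, and with open stabilizers on each $B_E/\varpi^m$. So $\ol B$ is a union of finite \'etale Galois extensions of $\ol B^{H'}$, and the continuous cohomology group $H^1(H',\ol B)$ vanishes. By Lemma \ref{lift}, invariants therefore lift from $B_E/\varpi^m$ to $B_E/\varpi^{m+1}$. Hence $C/\varpi=\ol B^{H'}$. This ring is finite over $\cO(\fU_k)$, as it lies in the integral closure of $\cO(Z\cap\fU_k)$ in a finite extension of $k(Z)$.

By \eqref{equiv}, the map $f\mapsto\tau_hf$ defines a homomorphism
$$\iota:\cO(\fU_\Fo)\to C.$$
It is finite, since $C$ is complete and $C/\varpi$ is finite over $\cO(\fU_k)$. Its kernel is the ideal of $\fL$, since expansion at $y$ embeds $B_E$ in $\Eo[[T]]$.

The maximal ideals of $C$ correspond to the $H'$-orbits of points $y'\in Y(k)$ over $\fU$. Expansion at $y'$ maps the corresponding completion of $C$ to $\Eo[[T]]$. This map is an isomorphism modulo $\varpi$, by \'etaleness, and hence an isomorphism. Under it, $\iota$ corresponds to $t\mapsto[y',h+t]$. Completing the finite injection $\cO(\fL)\subset C$ at $x$ gives an injection
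$$\wh\cO_{\fL,x}\hookrightarrow\prod_{y'}\Eo[[T]],$$
where $y'$ runs over the finitely many $H'$-orbits above $x$. This is the assertion.

For general $\fU$, the subschemes just constructed on the affine opens have the same completions on overlaps. So they glue to a closed formal subscheme of $\fU_\Fo$. It is the schematic image of $[y,h+T]$, because $\fU$ is covered by affine opens containing $\pi(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{AL}}

Choose a maximal subtorus $T\supset T_0$ with $[y,h+T]\subset\fV$. Work over an affine neighborhood of $\pi(y)$ in $\fU$, and let $I$ be the ideal of $\fV$ there. Take $E$ with $h\in\fM(\Eo)$.

By Proposition \ref{hull}, there is a leaf $Y\supset\ol{Ty}$ with $J_Y=J_{\ol{Ty}}$. Then $T_Y\supset T$ and $\tau_hI\subset J_Y\otimes_W\Eo$. The latter says that $[y,h+T_Y]\subset\fV$. By maximality $T_Y=T$.

Let $H$ be the stabilizer of $Y$. By \eqref{equiv} and Lemma \ref{indep}, for every $\gamma\in H$ we have
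$$[y,\gamma h+T]=[\gamma^{-1}y,h+T]\subset\fV.$$
Let $\fN=\fM/T$ and let $b\in\fN(\Eo)$ be the image of $h$. Choose a splitting $\fM\simeq T\times\fN$, and expand each $f_y$, for $f\in I$, as a power series on $T$ with coefficients in $\Fo[[\fN]]$. We have just seen that all these coefficients vanish on $Hb$. The action of $H$ on $X_*(\fN)\otimes\BQ$ is semisimple by Proposition \ref{ss}. If $Hb$ were infinite, then by Proposition \ref{rigid} the coefficients would vanish on $b+T_1$ for a subtorus $T_1\neq0$ of $\fN$. The preimage of $T_1$ in $\fM$ would contradict the maximality of $T$.

So $Hb$ is finite. Since $[y,h+T_0]\subset[y,h+T]\subset\fV$, the schematic image of $[y,h+T]$ is also $\fV$. The theorem now follows from Proposition \ref{descent}.\qed

\begin{rmk}
It follows that in \cite[Theorem 1.2.3]{Qiu}, on the propagation of weak linearity from one point of a flat $\fV$, it is enough to assume that $\fV_k$ is irreducible rather than connected and unibranch. Indeed, the schematic image of a translate of full dimension passes through every point of $\fV_k$. This gives part (1) there. For part (2), apply \cite[Lemma 3.2.1]{Qiu} to the union of the schematic images of the translates which make up $\fV_x$.
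\end{rmk}

\section{Limits of points}\label{secLimits}

Fix $\Lambda$. Theorem \ref{structure} is unaffected by enlarging $F$, so we assume that $F$ contains $\Lambda$ and the $2p$-th roots of unity. Then $\fM_\Lambda$ is the increasing union of the groups
$$K_s=\{h\in\fM_\Lambda:p^sh\in\fM(\Fo)\}.$$
The logarithm maps $K_s$ onto a bounded submodule of $X\otimes\Lambda$, with finite kernel. So $K_s$ is a finitely generated $\BZ_p$-module, and in particular compact. Both $K_s$ and $\fM_\Lambda$ are stable under $\End X$.

Let $e_1,\dots,e_m$ be a $\BZ_p$-basis of $X\otimes(\Lambda\cap p^2\Fo)$. For $z\in\BZ_p^m$ put
$$v(z)=\sum_i z_ie_i,\qquad\beta(z)=\exp v(z).$$
The group $\beta(\BZ_p^m)$ is a neighborhood of $0$ in $\fM_\Lambda$ and has finite index in every $K_s$. For $f\in A_E$ we have
\begin{equation}\label{taylor}
\tau_{\beta(z)}f=\sum_{l\geq0}\frac{\theta_{v(z)}^lf}{l!}.
\end{equation}
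Since $p^{2l}/l!$ is integral and tends to zero, this is a restricted power series in $z$ with coefficients in $A_E$.

\subsection{Frames}

In this subsection and the next, $\fU$ is an affine open with trivial tangent bundle. Consider the ring $A_F\langle\End X\rangle$ of functions $f(y,h,\alpha)$, where $\alpha\in\End(X)\otimes\oFo$. Let $\cA$ be its subring of invariants under
$$\gamma(y,h,\alpha)=(\gamma y,\gamma h,\gamma\alpha),\qquad\gamma\in G.$$
For a basis $v_1,\dots,v_n$ of $X$, the vectors $\theta_{\alpha v_1},\dots,\theta_{\alpha v_n}$ at $(y,h)$ project to tangent vectors of $\fU$ at $[y,h]$. Their coordinates $a_{il}$, in a basis of the tangent bundle of $\fU$, are $G$-invariant. They are obtained from the entries of $\alpha$ by multiplying by a matrix in $\GL_n(A)$. Hence
$$\cA=\cO(\fU_\Fo)\langle a_{il}\rangle.$$
Thus $\cA$ is topologically of finite type over $\Fo$, and its $\oFo$-points are the $G$-orbits of triples $(y,h,\alpha)$. A point at distance $\leq\delta<1$ from $(y,h,1)$ has a representative $(y,h',\alpha)$ with $h'$ and $\alpha$ within $\delta$ of $h$ and $1$.

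For $v\in X$, the derivation $\wt\theta_v=\theta_{\alpha v}$, which kills the entries of $\alpha$, commutes with $G$. So it preserves $\cA$. Setting $\alpha=1$ gives a homomorphism $\cA\to A_F$ which carries $\wt\theta_v$ to $\theta_v$. For $f\in\cA$, the expressions $f(y,h)$ and $\tau_hf$ refer to the image of $f$ in $A_F$.

\subsection{The limit leaf}

Let $(y_j,h_j)$ be a family, indexed by any set, with $y_j\in\fI(k)$ over $\fU$ and $h_j\in\fM_\Lambda$. Fix an ultrafilter on the index set. Limits and the phrase ``almost all'' refer to this ultrafilter. Put
$$\fp=\{f\in\cA:f(y_j,h_j)\to0\}.$$
This is an ideal, and it is finitely generated since $\cA$ is noetherian.

\begin{prop}\label{limit}
After replacing each $(y_j,h_j)$ by a suitable $G$-conjugate, there are a leaf $Y$ and a point $h\in\fM_\Lambda$ such that:

(1) for almost all $j$ we have $y_j\in Y(k)$ and $h_j=h+b_j+t_j$, where $t_j\in T_Y(\oFo)$, $b_j\in\fM_\Lambda$ and $b_j\to0$;

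(2) $\|\tau_hf\|_Y=0$ for all $f\in\fp$.
\end{prop}

\begin{proof}
Let $\Xi=\{v\in X:\wt\theta_v\fp\subset\fp\}$, a submodule of $X$. There are four steps.

First, we find subtori $T_j$ with $\dim T_j\geq\rk\Xi$ such that
\begin{equation}\label{unif}
\sup_{t\in T_j(\oFo)}|f(y_j,h_j+t)|\to0\qquad\text{for all }f\in\fp.
\end{equation}
By Lemma \ref{green}, for almost all $j$ there is a zero $(y_j,h_j',\alpha_j)$ of $\fp$ within distance $\delta_j$ of $(y_j,h_j,1)$, where $\delta_j\to0$. Put $T_j=T(\alpha_j\Xi)$. Since $\alpha_j$ is invertible, $\dim T_j\geq\rk\Xi$. For $f\in\fp$, all iterated derivatives of $f$ by the $\wt\theta_v$ with $v\in\Xi$ lie in $\fp$. So they vanish at $(y_j,h_j',\alpha_j)$. By Lemma \ref{jets} (1), $f(y_j,h_j'+t,\alpha_j)=0$ for all $t\in T_j(\oFo)$. Translation by $t$ preserves distances, so $|f(y_j,h_j+t)|\leq\delta_j$. This proves \eqref{unif}. For almost all $j$, the dimension of $T_j$ takes one value $d$.

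Second, let $p^{s_j}$ be the order of the image of $h_j$ in $(\fM/T_j)(\oFo)/(\fM/T_j)(\Fo)$. We show that $s_j$ is bounded for almost all $j$. Otherwise $s_j\to\infty$. By Lemma \ref{boxall} applied to $\fM/T_j$, there is a subtorus $T_j'\supset T_j$ of dimension $d+1$ such that every point of $h_j+T_j'[p^{s_j}]$ is conjugate over $F$ to a point of $h_j+T_j(\oFo)$. The direct summands of $X$ of rank $d+1$ form a profinite set. So there is a subtorus $T'$ of dimension $d+1$ such that, for each $l$, we have $T_j'[p^l]=T'[p^l]$ for almost all $j$.

Let $f\in\fp$. The series $f(y_j,\cdot)$ has coefficients in $\Fo$, so its absolute value is Galois invariant. Hence \eqref{unif} gives $f(y_j,h_j+\zeta)\to0$ for every torsion point $\zeta$ of $T'$. By Lemma \ref{jets} (2), $\theta_vf(y_j,h_j)\to0$ for all $v\in X_*(T')$. Thus $X_*(T')\subset\Xi$. This is impossible, as $\rk\Xi\leq d$.

So there is $s$ with $s_j\leq s$ for almost all $j$. Using a subtorus complementary to $T_j$, write $h_j=c_j+t_j$ with $t_j\in T_j(\oFo)$ and $c_j\in K_s$. Let $h=\lim c_j\in K_s$. Then \eqref{unif} gives
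\begin{equation}\label{unif2}
\sup_{t\in T_j(\oFo)}|(\tau_hf)(y_j,t)|\to0\qquad\text{for all }f\in\fp.
\end{equation}

Third, we construct $Y$. The elements of $A/p$ which vanish on $\ol{T_jy_j}$ for almost all $j$ form a prime ideal $\fq$. Let $Y_0\subset\fI_k$ be the closure of its zero locus, and let $Y\supset Y_0$ be a leaf given by Proposition \ref{hull}. Take $E$ with $h\in\fM(\Eo)$. For $f\in\fp$, write $\tau_hf=\sum_i\varpi^if_i$ with $f_i\in A$, as after \eqref{norm}. By \eqref{unif2}, the Gauss norms of $(f_i)_{y_j}|_{T_j}$ tend to zero. By \eqref{div}, $w_lf_i\in\fq$ for all $l$. So $f_i\in J_{Y_0}=J_Y$, which proves (2).

Fourth, we move the points into $Y$. For each $l$, the image of $Y$ in $\Spec(A/p)^{G_l}$ is defined by finitely many equations, and these lie in $\fq$. Hence for almost all $j$, the generic point of $\ol{T_jy_j}$ lies in $G_lY$. That is, the closed set
$$\{\gamma\in G:\gamma\,\ol{T_jy_j}\subset Y\}$$
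meets $G_l$. Let $\gamma_j$ be an element of this set nearest to $1$. Then $\gamma_j\to1$, $\gamma_jy_j\in Y(k)$ and $\gamma_jT_j\subset T_Y$. Replace $(y_j,h_j)$ by $(\gamma_jy_j,\gamma_jh_j)$. This does not change $\fp$, because $f(\gamma_jy_j,\gamma_jh_j,1)=f(y_j,h_j,\gamma_j^{-1})$. Now (1) holds with $b_j=\gamma_jc_j-h$, and with $\gamma_jt_j$ in place of $t_j$.
\end{proof}

\begin{prop}\label{compare}
In the situation of Proposition \ref{limit}, let $f\in\cO(\fU_\Fo)$. There is a constant $c$ such that for almost all $j$,
$$\|\tau_{h+b_j}f\|_Y\leq c\,|f(y_j,h_j)|.$$
\end{prop}

\begin{proof}
The ring $\cA/\fp$ is $p$-adically complete and $p$-torsion free. Give it the $p$-adic norm. By Proposition \ref{limit} (2), for $u\in\cA/\fp$ the number $\|\tau_hu\|_Y$ and the value of $u$ at $Q_j=(y_j,h+t_j)$ are well defined, and
$$|u(Q_j)|\leq\|\tau_hu\|_Y\leq\|u\|.$$
Since $b_j\to0$, the definition of $\fp$ shows that $\lim|u(Q_j)|>0$ if $u\neq0$.

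Let $\Phi\in(\cA/\fp)\langle z\rangle$ be the image of $\sum_l\wt\theta_{v(z)}^{\,l}f/l!$. For almost all $j$ we have $b_j=\beta(z_j)$ with $z_j\in\BZ_p^m$. By \eqref{taylor},
$$\|\tau_{h+b_j}f\|_Y\leq\|\Phi(z_j)\|,\qquad f(y_j,h_j)=\Phi(z_j)(Q_j).$$
If $\Phi(z_j)=0$ for almost all $j$, we are done. Otherwise write $\Phi(z_j)=p^{a_j}u_j$ with $\|u_j\|=1$. By Lemma \ref{compact}, the $u_j$ lie in a compact set. So they converge to some $u$ of norm $1$. Then $\lim|u_j(Q_j)|=\lim|u(Q_j)|>0$. So $|f(y_j,h_j)|/\|\Phi(z_j)\|$ has a positive lower bound for almost all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Now $\fU$ is any open subset. For a leaf $Y$ meeting $\pi^{-1}\fU$, an integer $s$ and a constant $c$, let $\Sigma(Y,s,c)$ be the set of $P\in\Sigma_\Lambda\cap\fU(\oFo)$ for which there is $b\in K_s$ with
$$P\in L(Y,b),\qquad D_Y(b)\leq c\,d(P,\fV).$$
By Lemma \ref{indep}, it suffices to show that finitely many of these sets cover $\Sigma_\Lambda\cap\fU(\oFo)$. We can then take the largest $c$ which occurs, and $K=K_s$ for the largest $s$.

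If no finite number of them covers, then some ultrafilter on $\Sigma_\Lambda\cap\fU(\oFo)$ contains all their complements. It is concentrated on one member of a finite cover of $\fU$ by affine opens with trivial tangent bundle. Write the points there as $[y_j,h_j]$, and apply Proposition \ref{limit}. Then apply Proposition \ref{compare} to a finite set of equations of $\fV$. If $h\in K_s$, then $h+b_j\in K_s$ for almost all $j$. So the ultrafilter contains some $\Sigma(Y,s,c)$, a contradiction.\qed

\subsection{Proof of Theorem \ref{main}}

Let $\fV$ be closed in $\fU_\Fo$, and take $Y_i$, $K=K_s$, $c$ and $C_i$ from Theorem \ref{structure}. Write $T_i$ and $D_i$ for $T_{Y_i}$ and $D_{Y_i}$, so that $C_i$ is the zero set of $D_i$ in $K$. Fix $y_i\in Y_i(k)$ over $\fU$.

We claim that there is $N_0$ such that for all $i$, all $b\in K$ and all $0<\delta\leq1/p$,
\begin{equation}\label{loj}
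D_i(b)\leq\delta^{N_0}\implies b\text{ is within distance }\delta\text{ of a point of }C_i.
\end{equation}
It suffices to treat one $i$ and one of the finitely many cosets $h+\beta(\BZ_p^m)$ in $K$. Let $f_1,\dots,f_l$ be equations of $\fV$ near $\pi(y_i)$. By \eqref{taylor},
$$\Phi(z)=\big((\tau_{h+\beta(z)}f_\nu)_{y_i}|_{T_i}\big)_{1\leq\nu\leq l}$$
is a restricted power series with coefficients in $\Eo[[T_i]]^l$, for a suitable $E$. For the $p$-adic norm on this module we have
$$D_i(h+\beta(z))\leq\|\Phi(z)\|\leq pD_i(h+\beta(z)).$$
By Lemma \ref{compact}, $\|\Phi(z)\|=\max_\nu|g_\nu(z)|$ for finitely many $g_\nu\in\BZ_p\langle z\rangle$. Lemma \ref{green} over $\BQ_p$ now gives \eqref{loj}.

Choose $N\geq1$ with $p^{N-N_0}\geq c$. Given $\delta$, choose finite sets $C_i^\delta\subset C_i$ such that every point of $C_i$ is within $\delta$ of a point of $C_i^\delta$. Let $\fL^{(\delta)}$ be the union of the schematic images of the translates $[y_i,b'+T_i]$, for $1\leq i\leq r$ and $b'\in C_i^\delta$. We form these images over the original field $F$. By Theorem \ref{AL}, $\fL^{(\delta)}$ is a weakly linear closed formal subscheme of $\fV$. By Lemma \ref{indep}, it contains $L(Y_i,b')$ for $b'\in C_i^\delta$.

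Let $P\in\Sigma_\Lambda$ satisfy $d(P,\fV)\leq\delta^N$. By Theorem \ref{structure}, we can write $P=[y,b+t]\in L(Y_i,b)$ with $D_i(b)\leq c\delta^N\leq\delta^{N_0}$. By \eqref{loj} and the ultrametric inequality, there is $b'\in C_i^\delta$ within $\delta$ of $b$. The point $[y,b'+t]$ lies in $\fL^{(\delta)}(\oFo)\cap\Sigma_\Lambda$ and is within $\delta$ of $P$. This proves (2).

For (1), take $\fL=\fL^{(1/p)}$ and $0\leq\ep\leq p^{-N}$. By (2), the reduction of $\fV_\ep\cap\Sigma_\Lambda$ lies in $\fL(k)$. Conversely, by Theorem \ref{AL}, every $x\in\fL(k)$ is the reduction of a point $[y',b']$ of $\fL$ with $b'$ in some $C_i^{1/p}$. This point lies in $\fV(\oFo)\cap\Sigma_\Lambda$.\qed

\begin{rmk}\label{sharp}
(1) Let $\fV$ come from a smooth geometrically connected formal curve over $\BZ_p$ which has a $\BZ_p$-point and is not weakly linear. By Lemma \ref{isog} (2), the infinite set $\fV(\BZ_p)$ lies in some $\Sigma_\Lambda$. But every weakly linear closed formal subscheme of $\fV$ is finite. So the compact families in Theorem \ref{structure} cannot be replaced by finite ones. Compare the discussion of formal Mordell--Lang in \cite[\S2.3]{Ser}.

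(2) The hypothesis $\dim\Lambda<\infty$ cannot be dropped. For $\Lambda=W[1/p]$, the set $\Sigma_\Lambda$ contains $\fS(W)$, so it has a point on any smooth $\fV$ over $W$ above every point of $\fV(k)$.
\end{rmk}

\subsection{Proof of Corollary \ref{alg}}

By flatness, the components of $\fV_k$ have dimension $\dim V$. By Theorem \ref{main} (1), $\fV$ therefore contains a translate $[y,h+T]$ with $\dim T=\dim V$. Let $P=[y,h]$. On the formal completion of $S_{\ol F}$ at $P$ we have the coordinate $z=\log t\in X\otimes\ol F$ at the point $[y,h+t]$. The germ of the translate is given by $z\in X_*(T)\otimes\ol F$. It is Zariski dense in $V_{\ol F}$ by dimension.

By \cite[Theorem 4.3.2]{Kat}, on the residue disc the first de Rham cohomology of each universal abelian scheme has a basis $a_i,b_j$, where the $b_j$ span the Hodge filtration, and
$$\nabla a_i=0,\qquad\nabla b_j=\sum_ia_i\otimes d\log q_{ij}.$$
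So in a horizontal basis at $P$, the Hodge filtration is the graph of the symmetric matrix $z$. In other words, the formal period map at $P$ is the composite of $z$ with an open immersion of the affine space $X\otimes\ol F$ into the compact dual $\check{\mathcal D}$, a product of Lagrangian Grassmannians.

The formal period map is determined by the algebraic Gauss--Manin connection. Hence over $\BC$ it is the Taylor expansion of a local inverse of the uniformization $\mathcal D\to S(\BC)$, where $\mathcal D\subset\check{\mathcal D}(\BC)$. Thus $V_\BC$ is the Zariski closure of the image of an irreducible analytic component of the intersection of $\mathcal D$ with an algebraic subvariety of $\check{\mathcal D}$. The Ax--Lindemann theorem \cite{PT,KUY} states that such a closure is weakly special.\qed

\appendix
\section{Restricted power series}

\subsection{Approximation}

The following is the analytic form of Greenberg's theorem \cite{Gre}, uniform in the field of definition of the point. The proof follows Greenberg's.

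\begin{lem}\label{green}
Let $F_0$ be $\BQ_p$ or $F$, and let $\fa\subset F_0^\circ\langle z_1,\dots,z_m\rangle$ be an ideal. There is $N$ with the following property. Let $F_1/F_0$ be finite, $z\in(F_1^\circ)^m$ and $0<\delta\leq1/p$. If $|f(z)|\leq\delta^N$ for all $f\in\fa$, then $\fa$ has a zero $z'\in(F_1^\circ)^m$ with $|z-z'|\leq\delta$.
\end{lem}

\begin{proof}
Suppose that for every $N$ there is a counterexample $(F_N,z_N,\delta_N)$. Fix a nonprincipal ultrafilter on $\BN$. Let $\fp$ be the set of $f\in F_0\langle z\rangle$ such that, for each $l$, we have $|f(z_N)|\leq\delta_N^l$ for almost all $N$. This is a prime ideal containing $\fa$. Let $r$ be its height.

In characteristic $0$ a reduced affinoid is generically smooth. So there are $f_1,\dots,f_r\in\fp$ and $u\notin\fp$, all with integral coefficients, such that $u\fp\subset(f_1,\dots,f_r)$ and some $r\times r$ minor $J$ of the Jacobian matrix of the $f_i$ is not in $\fp$. For some $l\geq1$ and almost all $N$, we have
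$$|J(z_N)|,\ |u(z_N)|>\delta_N^l,\qquad|f_i(z_N)|\leq\delta_N^{3l}.$$
Hensel's lemma gives a common zero $z'\in(F_N^\circ)^m$ of the $f_i$ with $|z'-z_N|\leq\delta_N^{2l}$. Then $u(z')\neq0$. So $z'$ is a zero of $\fp$, and hence of $\fa$. This is a contradiction.
\end{proof}

\subsection{Compactness}

\begin{lem}\label{compact}
Let $M$ be a $p$-adically complete torsion free $\BZ_p$-module with its $p$-adic norm, and let $\Phi\in M\langle z_1,\dots,z_m\rangle$. There are $g_1,\dots,g_r\in\BZ_p\langle z\rangle$ with $\|\Phi(z)\|=\max_\nu|g_\nu(z)|$ for all $z\in\BZ_p^m$. Moreover, there is a compact set $C\subset M$ such that whenever $\Phi(z)=p^au$ with $z\in\BZ_p^m$ and $\|u\|=1$, we have $u\in C$.
\end{lem}

\begin{proof}
Lift a basis of $M/p$ to an orthonormal basis $(\mu_\lambda)$ of $M$. Write $\Phi=\sum_\lambda\Phi_\lambda\mu_\lambda$, with $\Phi_\lambda\to0$ in $\BZ_p\langle z\rangle$. Let $g_1,\dots,g_r$ generate the ideal generated by the $\Phi_\lambda$. This gives the first assertion.

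By the Artin--Rees lemma, we can write $\Phi_\lambda=\sum_\nu c_{\lambda\nu}g_\nu$ with $c_{\lambda\nu}\to0$ in $\BZ_p\langle z\rangle$. Then $\Phi=\sum_\nu g_\nu\Psi_\nu$, where $\Psi_\nu=\sum_\lambda c_{\lambda\nu}\mu_\lambda\in M\langle z\rangle$. If $\Phi(z)=p^au$ with $\|u\|=1$, then every $g_\nu(z)$ is divisible by $p^a$. So we may take $C=\sum_\nu\BZ_p\cdot\Psi_\nu(\BZ_p^m)$.
\end{proof}

\end{document}
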